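\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{x^{\ast}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dnorm}[1]{\lVert #1\rVert_{\ast}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tvar}{V}
\DeclareMathOperator{\ri}{ri}
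\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Equilibrium convergence in time-varying games]{A short proof of equilibrium convergence\\ for online learning in time-varying games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91A26; secondary 62L20, 91A10.}
\keywords{Nash equilibrium; mirror descent; time-varying games; almost sure convergence}

\begin{abstract}
Duvocelle, Mertikopoulos, Staudigl and Vermeulen proved that mirror descent with noisy, biased gradients converges almost surely to Nash equilibrium when the stage games stabilize to a strictly monotone limit. We prove this theorem by summing the basic mirror descent inequality twice: once against the equilibrium, and once against an earlier point of the trajectory. The proof uses no martingale convergence theorem and no law of large numbers. It also shows that the theorem's reciprocity hypothesis on the Bregman divergence can be deleted. The same inequality gives short proofs of the accompanying guarantees for equilibrium tracking and payoff-based learning.
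\end{abstract}

\maketitle

%======================================================================
\section{Introduction}
%======================================================================

Suppose that finitely many agents interact according to the following protocol:
\begin{enumerate}
\item In round $t=1,2,\dotsc$, each agent commits to a point of a compact convex set.
\item Payoffs are settled by a game $\game_t$ which may change between rounds and is never disclosed.
\item Each agent obtains an estimate of their own payoff gradient and uses it to take a mirror descent step, with a step-size of their own choosing.
\end{enumerate}
The main theorem of Duvocelle, Mertikopoulos, Staudigl and Vermeulen \cite[Theorem~1]{DMSV} states that, if $\game_t$ stabilizes to a strictly monotone game, play converges to the equilibrium of that game with probability $1$.\footnote{Statements and numbering refer to the arXiv version of \cite{DMSV}.} We ask two questions about this result. \emph{How much probability theory does it require?} And \emph{which of its hypotheses serve only the method of proof?}

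\subsection*{Background}

Convergence proofs for mirror descent \cite{NY83} usually follow the Bregman divergence $D(\eq,X_t)$ between the equilibrium $\eq$ and the current action profile $X_t$. They have three parts. First, a martingale theorem shows that this ``energy'' has a limit. Second, some subsequence of $X_t$ is shown to approach $\eq$. Third, the limit is identified as zero by means of the \emph{reciprocity condition}
\begin{equation}\tag{RC}\label{eq:RC}
x_t\to z \quad\Longrightarrow\quad D(z,x_t)\to0.
\end{equation}
This condition is a real restriction. Pauwels \cite{Pau} showed that a Legendre regularizer which is continuous on a compact convex domain with nonempty interior satisfies \eqref{eq:RC} if and only if the domain is a polytope.

\subsection*{Related work}

For learning in a fixed monotone game, see \cite{MZ19,BLM18,MHC}; the time-varying case is treated in \cite{DMSV,MS21}. The proof in \cite{DMSV} follows the plan above. It first establishes a factorization property of the players' step-sizes, and then applies Doob's convergence theorem twice and the martingale law of large numbers once.

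The shortest earlier route that we know of merges the first two parts of the plan by invoking the almost-supermartingale theorem of Robbins and Siegmund \cite{RS71}, which in turn rests on Doob's theorem. Neri, Pischke and Powell \cite{NPP} showed that, for problems with a unique solution, Doob's theorem can be traded for Ville's inequality and a regularity modulus linking the drift to the energy. Both routes drive the energy to zero, and in our setting both rely on \eqref{eq:RC} to do so.

The idea closest to ours comes from nonconvex optimization: a process that spends a finite total time away from a set, and that needs time to move, must approach the set. This is how Bertsekas and Tsitsiklis \cite{BT00}, Orabona \cite{Ora20}, and Li and Milzarek \cite{LM22} prove that gradients vanish along stochastic gradient methods. These works control the accumulated noise through martingale theory.

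\subsection*{Our contributions}

We prove the convergence theorem of \cite{DMSV} in full, and without assuming \eqref{eq:RC}. The argument consists of two telescoping sums of expectations. The first, based at $\eq$, bounds the time that play spends away from $\eq$. The second is based at the point where an excursion away from $\eq$ begins. There the divergence starts at exactly zero, so we never need to bound it from above in terms of a distance. The sum then bounds the probability of a late excursion by the tail of a convergent series.

The pair of stopping times that we use is borrowed from Doob's upcrossing argument \cite{Doob}. The new element, to the best of our knowledge, is to restart the Bregman inequality at the first of these times and to let this replace both the martingale limit theorems and \eqref{eq:RC}.

For completeness, we also derive tracking and payoff-based guarantees from the same inequality. For these we claim no new technique: the batching scheme of \cite{DMSV} is replaced by the moving-comparator argument of Zinkevich \cite{Zin03} and Hall and Willett \cite{HW15}. For faster tracking rates with a different algorithm, see Yan, Zhao and Zhou \cite{YZZ23}.

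%======================================================================
\section{Preliminaries}
%======================================================================

\subsection{Notation}

Player $i\in\{1,\dots,N\}$ has a nonempty compact convex action set $\K_i$ in a finite-dimensional normed space, with dual norm $\dnorm{\cdot}$. We equip $\K=\prod_i\K_i$ with the norm $\norm{x}^2=\sum_i\norm{x_i}^2$ and denote its diameter by $\Delta$. We write $s\wedge t=\min\{s,t\}$ and set $\inf\varnothing=\infty$.

\subsection{Continuous games}

A game $\game$ consists of continuously differentiable payoff functions $u_i\colon\K\to\R$. Its gradient field is $v=(v_1,\dots,v_N)$, where $v_i=\nabla_{x_i}u_i$.

\subsection{Nash equilibria and monotonicity}

A profile $\eq$ is a \emph{Nash equilibrium} if each $\eq_i$ maximizes $u_i(\cdot\,;\eq_{-i})$ over $\K_i$. First-order optimality then gives $\pair{v(\eq)}{x-\eq}\le0$ for all $x\in\K$. The game is \emph{strictly monotone} if $\pair{v(x')-v(x)}{x'-x}<0$ whenever $x'\ne x$. It is \emph{$\mu$-strongly monotone}, with $\mu>0$, if this quantity is at most $-\mu\norm{x'-x}^2$.

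In either case each $u_i$ is concave in $x_i$, and a game with continuous, individually concave payoffs on compact convex action sets has an equilibrium $\eq$ \cite[Theorem~1]{Ros65}. Adding the first-order condition to the definition of strict monotonicity yields
\begin{equation}\label{eq:VS}
\pair{v(x)}{x-\eq}<0\qquad\text{for all }x\in\K\setminus\{\eq\}.
\end{equation}
In particular, no other point satisfies the first-order condition, so $\eq$ is unique. Under $\mu$-strong monotonicity, the left-hand side of \eqref{eq:VS} is at most $-\mu\norm{x-\eq}^2$.

%======================================================================
\section{The learning model}
%======================================================================

We use the model of \cite{DMSV}, omitting the assumptions that we do not need.

\subsection{The stage games}

The players face a sequence of games $\game_t$ on $\K$, with payoffs $u_{i,t}$ and gradient fields $v_t=(v_{i,t})_i$. The sequence is fixed but otherwise arbitrary. Random sequences are covered in Section~\ref{sec:random}.

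\subsection{The feedback}

Let $X_t\in\K$ be the profile chosen in round $t$, and let $(\F_t)$ be a filtration to which $(X_t)$ is adapted, such as the history of play. Player $i$ receives a random dual vector $V_{i,t}$ with
\begin{equation}\tag{SFO}\label{eq:SFO}
\dnorm{\E[V_{i,t}\mid\F_t]-v_{i,t}(X_t)}\le B_{i,t}
\qquad\text{and}\qquad
\E\bigl[\dnorm{V_{i,t}}^2\mid\F_t\bigr]\le M_{i,t}^2 .
\end{equation}
The bounds $B_{i,t}$ and $M_{i,t}$ are deterministic, and $M_{i,t}$ may tend to infinity.

\subsection{Mirror descent}

Player $i$ uses a \emph{distance-generating function} $h_i$. This means that $h_i$ is continuous and $K_i$-strongly convex on $\K_i$ for some $K_i>0$, equals $+\infty$ elsewhere, and has a continuous selection of subgradients $\nabla h_i$ on $\K_{h_i}=\{x_i:\partial h_i(x_i)\neq\varnothing\}$. Its Bregman divergence is
\[
D_i(z_i,x_i)=h_i(z_i)-h_i(x_i)-\pair{\nabla h_i(x_i)}{z_i-x_i},
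\qquad z_i\in\K_i,\ x_i\in\K_{h_i}.
\]
Starting from a fixed $X_{i,1}\in\K_{h_i}$, for instance the minimizer of $h_i$, the player updates
\begin{equation}\tag{MD}\label{eq:MD}
X_{i,t+1}=\argmin_{x_i\in\K_i}\bigl\{D_i(x_i,X_{i,t})-\gamma_{i,t}\pair{V_{i,t}}{x_i}\bigr\}
\end{equation}
with deterministic step-sizes $\gamma_{i,t}>0$. All our results come from the following standard estimate. Conditional expectations of nonnegative variables are always defined, so it needs no integrability assumption.

\begin{lemma}\label{lem:step}
Let $\eta_{i,t}=\Delta B_{i,t}+\gamma_{i,t}M_{i,t}^2/(2K_i)$. For every $\F_t$-measurable point $z$ of $\K$,
\begin{equation}\label{eq:step}
\E[D_i(z_i,X_{i,t+1})\mid\F_t]
\le D_i(z_i,X_{i,t})+\gamma_{i,t}\pair{v_{i,t}(X_t)}{X_{i,t}-z_i}+\gamma_{i,t}\eta_{i,t}.
\end{equation}
\end{lemma}

\begin{proof}
The prox-inequality, proved as Lemma~\ref{lem:Bregman}(b) in the appendix, gives
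\[
D_i(z_i,X_{i,t+1})\le D_i(z_i,X_{i,t})+\gamma_{i,t}\pair{V_{i,t}}{X_{i,t}-z_i}+\frac{\gamma_{i,t}^2}{2K_i}\dnorm{V_{i,t}}^2 .
\]
Condition on $\F_t$, and use \eqref{eq:SFO} and $\norm{X_{i,t}-z_i}\le\Delta$.
\end{proof}

%======================================================================
\section{Equilibrium convergence and tracking}
%======================================================================

We state and discuss the two results first. Their proofs are in Sections~\ref{sec:proof-conv} and~\ref{sec:proof-track}.

\subsection{Convergence in games that stabilize}

Given a limit game $\game$ with gradient field $v$, set $R_{i,t}=\max_{x\in\K}\dnorm{v_{i,t}(x)-v_i(x)}$.

\begin{theorem}\label{thm:conv}
Let $\game$ be strictly monotone, with Nash equilibrium $\eq$. Suppose that the players follow \eqref{eq:MD} with feedback \eqref{eq:SFO} and that, for all players $i,j$,
\begin{gather}
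\sum\nolimits_t\gamma_{i,t}=\infty,\tag{S1}\label{eq:S1}\\
\sum\nolimits_t\lvert\gamma_{i,t}-\lambda_{ij}\gamma_{j,t}\rvert<\infty\quad\text{for some }\lambda_{ij}>0,\tag{S2}\label{eq:S2}\\
\sum\nolimits_t\gamma_{i,t}(R_{i,t}+B_{i,t})<\infty
\quad\text{and}\quad
\sum\nolimits_t\gamma_{i,t}^2M_{i,t}^2<\infty.\tag{S3}\label{eq:S3}
\end{gather}
Then $X_t\to\eq$ with probability $1$.
\end{theorem}

\para{Comparison of hypotheses}
Theorem~\ref{thm:conv} contains \cite[Theorem~1]{DMSV}. Conditions \eqref{eq:S1}--\eqref{eq:S3} are the ones used there, except that \cite{DMSV} adds a variance bound to $M_{i,t}^2$ in \eqref{eq:S3}. We have dropped \eqref{eq:RC}, so the theorem now covers steep regularizers on curved domains, such as $-\sqrt{1-\norm{x}_2^2}$ on a Euclidean ball. We also make no use of the standing assumptions of \cite{DMSV} that the gradient fields are Lipschitz and that the step-sizes and error bounds are monotone in $t$.

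\para{Comparison of proofs}
Every proof that we know of starts from some form of Lemma~\ref{lem:step}. If the Robbins--Siegmund theorem is granted and \eqref{eq:RC} is assumed, the traditional argument is also brief on the page. That theorem, however, does the main work: behind it stand a compensated supermartingale, the upcrossing inequality and Doob's convergence theorem. The proof below replaces all of these, together with the subsequence and reciprocity arguments, by one estimate for a single excursion. From probability it uses only the basic rules of conditional expectation, Markov's inequality and monotone convergence.

\subsection{Tracking a moving equilibrium}

Suppose now that each $\game_t$ is strongly monotone, with equilibrium $\eq_t$. The tracking error and the equilibrium variation are
\[
\err(T)=\sum_{t=1}^T\norm{X_t-\eq_t}^2
\qquad\text{and}\qquad
\tvar(T)=\sum_{t=1}^T\norm{\eq_{t+1}-\eq_t}.
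\]

\begin{theorem}\label{thm:track}
Let every $\game_t$ be $\mu$-strongly monotone. Suppose that the players follow \eqref{eq:MD} with feedback \eqref{eq:SFO}, non-increasing step-sizes, and $\dnorm{\nabla h_i}\le L$ on $\K_{h_i}$. Then
\begin{equation}\label{eq:track}
\mu\,\E[\err(T)]\le\sum_{i=1}^N\biggl[\frac{2L(\Delta+\tvar(T))}{\gamma_{i,T}}+\sum_{t=1}^T\eta_{i,t}\biggr].
\end{equation}
\end{theorem}

\para{Power-law step-sizes}
Let $\gamma_{i,t}\propto t^{-p_i}$, $B_{i,t}=\bigoh(t^{-b_i})$ and $M_{i,t}=\bigoh(t^{s_i})$, where $p_i\in(0,1)$ and $b_i,s_i\ge0$. Put $p=\max_ip_i$, $b=\min_ib_i$ and $a=\min_i(p_i-2s_i)$. Then \eqref{eq:track} gives
\begin{equation}\label{eq:ours}
\E[\err(T)]=\bigoh\bigl(T^{1-a}+T^{1-b}+T^{p}(1+\tvar(T))\bigr).
\end{equation}
(If $b\ge1$, the bias contributes $\bigoh(\log T)$, which $T^{1-a}$ absorbs because $a<1$.) For unbiased feedback with bounded second moments and $\tvar(T)=\bigoh(T^r)$, $0\le r<1$, the choice $p_i=(1-r)/2$ yields $\bigoh(T^{(1+r)/2})$. The corresponding rate in \cite{DMSV} is $\bigoh(T^{(2+r)/3})$.

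\para{Relation to the original tracking bound}
The bound stated in \cite[Theorem~2]{DMSV} is
\begin{equation}\label{eq:theirs}
\E[\err(T)]=\bigoh\bigl(T^{1-a}+T^{1-b}+T^{p+a}\tvar(T)\bigr).
\end{equation}
This is trivial for $a\le0$, since $\err(T)\le\Delta^2T$. For $a>0$, it follows from \eqref{eq:ours} whenever $p+a\le1$, which is the range where the batches of length $T^{p+a}$ used in \cite{DMSV} fit in the horizon. It also follows if the equilibrium moves at least once, because $\tvar(T)$ is then eventually bounded away from zero. In the remaining case, $\tvar\equiv0$ and $p+a>1$, the bound \eqref{eq:theirs} can fail.

\begin{example}
Take one player with $\K=[0,1]$, $u_t(x)=-x^2/2$ and exact gradients, so that $\eq_t=0$. Let $h(x)=\frac23x^{3/2}-x$, $X_1=\argmin h=1$ and $\gamma_t=\frac12t^{-9/10}$. Then $y_t=\sqrt{X_t}$ satisfies $y_{t+1}=y_t(1-\gamma_ty_t)$. Since $\gamma_ty_t\le\frac12$, we get $1/y_{t+1}\le1/y_t+2\gamma_t$, and so $1/y_t\le11\,t^{1/10}$. Hence $\err(T)=\sum_{t\le T}y_t^4\ge11^{-4}\,T^{3/5}$, whereas \eqref{eq:theirs} would give $\bigoh(T^{1/10})$.
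\end{example}

\subsection{Proof of Theorem~\ref{thm:conv}}\label{sec:proof-conv}

We measure time with the step-size of the first player. Set $\gamma_t=\gamma_{1,t}$, $\lambda_i=\lambda_{i1}$, and
\[
D(z,x)=\sum\nolimits_i D_i(z_i,x_i)/\lambda_i .
\]
Then $D(x,x)=0$, and Lemma~\ref{lem:Bregman}(a) gives $D(z,x)\ge\kappa\norm{z-x}^2$ with $\kappa=\min_iK_i/(2\lambda_i)$.

Let $G=\max_{i,x}\dnorm{v_i(x)}$. The vector $\gamma_{i,t}v_{i,t}(X_t)$ in \eqref{eq:step} differs from $\lambda_i\gamma_tv_i(X_t)$ by at most $\gamma_{i,t}R_{i,t}+G\lvert\gamma_{i,t}-\lambda_i\gamma_t\rvert$ in norm. Dividing \eqref{eq:step} by $\lambda_i$ and summing over $i$, we therefore get, for every $\F_t$-measurable $z\in\K$,
\begin{equation}\tag{$\star$}\label{eq:key}
\E[D(z,X_{t+1})\mid\F_t]\le D(z,X_t)+\gamma_t\pair{v(X_t)}{X_t-z}+\xi_t ,
\end{equation}
where
\[
\xi_t=\sum\nolimits_i\lambda_i^{-1}\bigl(\gamma_{i,t}\eta_{i,t}+\Delta\gamma_{i,t}R_{i,t}+\Delta G\lvert\gamma_{i,t}-\lambda_i\gamma_t\rvert\bigr)
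\]
is summable by \eqref{eq:S2} and \eqref{eq:S3}. Fix $\eps>0$ and let $I_t=\one\{\norm{X_t-\eq}\ge\eps\}$.

\para{Step 1: Play spends a finite time away from equilibrium}
By \eqref{eq:VS}, continuity and compactness, there is a constant $c>0$ with $\pair{v(X_t)}{X_t-\eq}\le-cI_t$ for all $t$. Take $z=\eq$ in \eqref{eq:key}, take expectations and sum over $t$. Since $D\ge0$, this gives
\begin{equation}\label{eq:time}
c\sum\nolimits_t\gamma_t\E[I_t]\le D(\eq,X_1)+\sum\nolimits_t\xi_t<\infty .
\end{equation}
Thus $\sum_t\gamma_tI_t<\infty$ almost surely. By \eqref{eq:S1}, almost surely $I_t=0$ for infinitely many $t$.

\para{Step 2: A late excursion is unlikely}
Fix $n\geq1$ and define the stopping times
\[
\sigma=\inf\{t\ge n:\norm{X_t-\eq}\ge2\eps\},
\qquad
\tau=\inf\{t\ge\sigma:I_t=0\}.
\]
By Step~1, $\PP(\sigma<\infty)=\PP(\tau<\infty)$. Set
\[
Y_t=D(X_{t\wedge\sigma},X_{t\wedge\tau}).
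\]
This process is zero for $t\le\sigma$ and constant for $t\ge\tau$. Hence $Y_n=0$, and $Y_{t+1}=Y_t$ outside the event $\{\sigma\le t<\tau\}\in\F_t$. On that event we have $I_t=1$, $Y_t=D(z,X_t)$ and $Y_{t+1}=D(z,X_{t+1})$, where $z=X_{t\wedge\sigma}$ is $\F_t$-measurable. So \eqref{eq:key} gives, with $C=NG\Delta$,
\[
\E[Y_{t+1}]\le\E[Y_t]+C\gamma_t\E[I_t]+\xi_t .
\]
If $\tau\le T$, then $Y_T\ge\kappa\norm{X_\sigma-X_\tau}^2\ge\kappa\eps^2$. It follows that, for all $T\ge n$,
\[
\kappa\eps^2\,\PP(\tau\le T)\le\E[Y_T]\le\sum_{t\ge n}\bigl(C\gamma_t\E[I_t]+\xi_t\bigr).
\]
Letting $T\to\infty$, we obtain
\[
\PP\bigl(\norm{X_t-\eq}\ge2\eps\text{ for some }t\ge n\bigr)
=\PP(\tau<\infty)
\le\frac1{\kappa\eps^2}\sum_{t\ge n}\bigl(C\gamma_t\E[I_t]+\xi_t\bigr).
\]
By \eqref{eq:time}, the right-hand side tends to $0$ as $n\to\infty$. Hence $\limsup_t\norm{X_t-\eq}\le2\eps$ almost surely, and taking $\eps=1,\frac12,\frac13,\dotsc$ proves the theorem.\qed

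\subsection{Proof of Theorem~\ref{thm:track}}\label{sec:proof-track}

Fix a player $i$ and let $E_t=\E[D_i(\eq_{i,t},X_{i,t})]$. By Lemma~\ref{lem:Bregman}(c), $D_i$ is $2L$-Lipschitz in its first argument. In particular, $0\le E_t\le2L\Delta$. The Lipschitz property and \eqref{eq:step} with $z=\eq_t$ give
\[
\E\pair{v_{i,t}(X_t)}{\eq_{i,t}-X_{i,t}}
\le\frac{E_t-E_{t+1}}{\gamma_{i,t}}+\frac{2L\norm{\eq_{t+1}-\eq_t}}{\gamma_{i,t}}+\eta_{i,t}.
\]
Sum over $t\le T$. Since the step-sizes are non-increasing, the middle terms add up to at most $2L\tvar(T)/\gamma_{i,T}$. With the convention $1/\gamma_{i,0}=0$, the first terms add up to at most
\[
\sum_{t=1}^TE_t\Bigl(\frac1{\gamma_{i,t}}-\frac1{\gamma_{i,t-1}}\Bigr)\le\frac{2L\Delta}{\gamma_{i,T}} .
\]
Now sum over $i$ and use $\mu\norm{X_t-\eq_t}^2\le\pair{v_t(X_t)}{\eq_t-X_t}$.\qed

%======================================================================
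\section{Learning from payoffs alone}
%======================================================================

\subsection{The gradient estimator}

Players who observe only their payoffs can use the one-point estimator of Spall \cite{Spa97}, in the form given in \cite[Section~5]{DMSV}. Let $\K_i\subseteq\R^{d_i}$ have nonempty interior. Choose $\bar x_i$ and $\rho_i>0$ such that $\bar x_i\pm\rho_ie_k\in\K_i$ for every standard basis vector $e_k$. In round $t$, player $i$ draws $W_{i,t}$ uniformly from $\{\pm e_1,\dots,\pm e_{d_i}\}$, independently of the past and of the other players. Given a sampling radius $\delta_{i,t}\in(0,\rho_i)$, the action played and the signal fed to \eqref{eq:MD} are
\[
\hat X_{i,t}=X_{i,t}+\frac{\delta_{i,t}}{\rho_i}\bigl(\bar x_i+\rho_iW_{i,t}-X_{i,t}\bigr)\in\K_i,
\qquad
V_{i,t}=\frac{d_i}{\delta_{i,t}}\,u_{i,t}(\hat X_t)\,W_{i,t}.
\]

\subsection{Analysis and results}

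\begin{corollary}\label{cor:bandit}
Suppose that $u_{i,t}$ is bounded and $v_{i,t}$ is Lipschitz, uniformly in $t$. Let $\gamma_{i,t}\propto t^{-p_i}$ and $\delta_{i,t}\propto t^{-q_i}$ with $p_i,q_i\in(0,1]$. Put $p=\max_ip_i$, $q=\min_iq_i$ and $a=\min_i(p_i-2q_i)$.
\begin{enumerate}
\item Let $\game$ be strictly monotone and $R_{i,t}=\bigoh(t^{-r_i})$. If $p_i=p>\max\{1-r_i,\,1-q,\,\frac12+q_i\}$ for all $i$, then $\hat X_t\to\eq$ with probability $1$.
\item If the stage games and the functions $h_i$ are as in Theorem~\ref{thm:track}, then
\[
\E\sum_{t=1}^T\norm{\hat X_t-\eq_t}^2=\bigoh\bigl(T^{1-a}+T^{1-q}+T^p(1+\tvar(T))\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By construction, $\norm{\hat X_t-X_t}=\bigoh(t^{-q})$, and we may take $M_{i,t}=\bigoh(t^{q_i})$. Condition on $\F_t$ and on the draws of the other players. The $k$-th coordinate of the mean of $V_{i,t}$ is then a central difference quotient of $u_{i,t}$ in the direction $e_k$. By the mean value theorem, it equals the $k$-th coordinate of $v_{i,t}$ at a point of $\K$ within $\bigoh(t^{-q})$ of $X_t$. So we may take $B_{i,t}=\bigoh(t^{-q})$.

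Part (1) now follows from Theorem~\ref{thm:conv}. Part (2) follows from Theorem~\ref{thm:track} and the bound $\norm{\hat X_t-\eq_t}^2\le2\norm{X_t-\eq_t}^2+\bigoh(t^{-2q})$.
\end{proof}

If $\tvar(T)=\bigoh(T^r)$ with $0\le r<1$, the choice $q_i=(1-r)/4$, $p_i=3q_i$ gives the rate $\bigoh(T^{(3+r)/4})$. The rate in \cite[Theorem~3]{DMSV} is $\bigoh(T^{(4+r)/5})$.

%======================================================================
\section{Further results and discussion}
%======================================================================

\subsection{Random stage games}\label{sec:random}

Theorem~\ref{thm:conv} remains true if $\game_t$ is random and $\F_t$-measurable, the limit $\game$ is fixed, and \eqref{eq:S3} holds almost surely. In this case $\xi_t$ is adapted and almost surely summable. Given $m>0$, let $\nu$ be the first $t$ with $\xi_1+\dots+\xi_t>m$. The stopped process $X_{t\wedge\nu}$ satisfies \eqref{eq:key} with $\gamma_t$ and $\xi_t$ multiplied by $\one\{t<\nu\}$, and $\sum_t\xi_t\one\{t<\nu\}\le m$.

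Run the two steps for this process, keeping the indicators inside the expectations. Step~1 shows that $I_t=0$ infinitely often, almost surely on $\{\nu=\infty\}$. Step~2 then bounds $\PP(\sigma<\infty,\,\nu=\infty)$ by the tail of a convergent series. Hence $X_t\to\eq$ almost surely on $\{\nu=\infty\}$, and the probability of this event tends to $1$ as $m\to\infty$.

\subsection{Beyond strict monotonicity}

Monotonicity entered the proof of Theorem~\ref{thm:conv} only through \eqref{eq:VS}. Suppose merely that some $\eq\in\K$ satisfies $\pair{v(x)}{x-\eq}\le0$ for all $x\in\K$, and let $\mathcal S$ be the set of points where equality holds. Replace $\norm{X_t-\eq}$ by $\dist(X_t,\mathcal S)$ in the definitions of $I_t$ and $\sigma$. Both steps go through unchanged, so $\dist(X_t,\mathcal S)\to0$ almost surely. For example, if $v$ is the gradient of a concave potential maximized at $\eq$, every point of $\mathcal S$ is a maximizer, and play approaches the set of equilibria.

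%======================================================================
\section{Concluding remarks}
%======================================================================

The proof of Theorem~\ref{thm:conv} never shows that the energy $D(\eq,X_t)$ converges. This is why it needs neither a martingale limit theorem nor reciprocity. We do not know whether the energy always tends to zero when \eqref{eq:RC} fails. The argument also gives no rate of convergence, because \eqref{eq:time} says nothing about how fast the tail of the series decays. It would be interesting to know what assumptions yield such a rate on domains where \eqref{eq:RC} is unavailable.

%======================================================================
\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\section{Three properties of Bregman divergences}
%======================================================================

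The following facts are classical \cite{CT93,NJLS09}; we prove them to keep the paper self-contained. Let $h$ be a $K$-strongly convex distance-generating function on a compact convex set $\C$. Write $D$ for its divergence and $\C_h$ for the set where it has subgradients. We use three textbook properties of the relative interior $\ri\C$ \cite[Sections~6 and~23]{Roc70}: it is dense in $\C$, it is contained in $\C_h$, and it contains the segment $(x,z]$ whenever $x\in\C$ and $z\in\ri\C$.

\begin{lemma}\label{lem:Bregman}
Let $x\in\C_h$ and $z,z'\in\C$.
\begin{enumerate}
\item[(a)] $D(z,x)\ge\frac K2\norm{z-x}^2$.
\item[(b)] For every dual vector $y$, the point $x^+=\argmin_{x'\in\C}\{D(x',x)-\pair{y}{x'}\}$ lies in $\C_h$, and
\[
D(z,x^+)\le D(z,x)+\pair{y}{x-z}+\frac{\dnorm{y}^2}{2K}.
\]
\item[(c)] If $\dnorm{\nabla h}\le L$ on $\C_h$, then $\lvert D(z,x)-D(z',x)\rvert\le2L\norm{z-z'}$.
\end{enumerate}
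\end{lemma}

\begin{proof}
(a) For $\theta\in(0,1)$, the subgradient inequality and strong convexity give
\begin{align*}
\theta\pair{\nabla h(x)}{z-x}
&\le h(x+\theta(z-x))-h(x)\\
&\le\theta\bigl(h(z)-h(x)\bigr)-\tfrac K2\theta(1-\theta)\norm{z-x}^2 .
\end{align*}
Divide by $\theta$ and let $\theta\to0$.

(b) The minimizer $x^+$ exists by compactness and is unique by strong convexity. Its definition says that $w=\nabla h(x)+y$ is a subgradient of $h$ at $x^+$, so $x^+\in\C_h$. Suppose first that $z\in\ri\C$, and let $x_\theta=x^++\theta(z-x^+)\in\C_h$ for $\theta\in(0,1]$. Adding the subgradient inequalities at $x^+$ and $x_\theta$ gives $\pair{\nabla h(x_\theta)-w}{z-x^+}\ge0$. Letting $\theta\to0$ and using the continuity of $\nabla h$, we obtain
\[
\pair{\nabla h(x^+)-\nabla h(x)}{x^+-z}\le\pair{y}{x^+-z}.
\]
By density, this holds for all $z\in\C$. Expanding the definition of $D$ and using (a), we conclude that
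\begin{align*}
D(z,x^+)-D(z,x)
&=\pair{\nabla h(x^+)-\nabla h(x)}{x^+-z}-D(x^+,x)\\
&\le\pair{y}{x-z}+\dnorm{y}\norm{x^+-x}-\tfrac K2\norm{x^+-x}^2\\
&\le\pair{y}{x-z}+\dnorm{y}^2/(2K).
\end{align*}

(c) By the subgradient inequality, $h$ is $L$-Lipschitz on $\C_h$. By continuity and density, it is $L$-Lipschitz on $\C$. The claim follows from the identity $D(z,x)-D(z',x)=h(z)-h(z')-\pair{\nabla h(x)}{z-z'}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT00}
D.~P. Bertsekas and J.~N. Tsitsiklis.
Gradient convergence in gradient methods with errors.
\emph{SIAM Journal on Optimization} 10(3):627--642, 2000.

\bibitem{BLM18}
M.~Bravo, D.~S. Leslie, and P.~Mertikopoulos.
Bandit learning in concave $N$-person games.
In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem{CT93}
G.~Chen and M.~Teboulle.
Convergence analysis of a proximal-like minimization algorithm using Bregman functions.
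\emph{SIAM Journal on Optimization} 3(3):538--543, 1993.

\bibitem{Doob}
J.~L. Doob.
\emph{Stochastic Processes}. Wiley, 1953.

\bibitem{DMSV}
B.~Duvocelle, P.~Mertikopoulos, M.~Staudigl, and D.~Vermeulen.
Multiagent online learning in time-varying games.
\emph{Mathematics of Operations Research} 48(2):914--941, 2023. arXiv:1809.03066.

\bibitem{HW15}
E.~C. Hall and R.~M. Willett.
Online convex optimization in dynamic environments.
\emph{IEEE Journal of Selected Topics in Signal Processing} 9(4):647--662, 2015.

\bibitem{LM22}
X.~Li and A.~Milzarek.
A unified convergence theorem for stochastic optimization methods.
In \emph{Advances in Neural Information Processing Systems}, 2022. arXiv:2206.03907.

\bibitem{MHC}
P.~Mertikopoulos, Y.-P. Hsieh, and V.~Cevher.
A unified stochastic approximation framework for learning in games.
arXiv:2206.03922.

\bibitem{MS21}
P.~Mertikopoulos and M.~Staudigl.
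Equilibrium tracking and convergence in dynamic games.
In \emph{60th IEEE Conference on Decision and Control}, pages 930--935, 2021.

\bibitem{MZ19}
P.~Mertikopoulos and Z.~Zhou.
Learning in games with continuous action sets and unknown payoff functions.
\emph{Mathematical Programming} 173:465--507, 2019.

\bibitem{NJLS09}
A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro.
Robust stochastic approximation approach to stochastic programming.
\emph{SIAM Journal on Optimization} 19(4):1574--1609, 2009.

\bibitem{NY83}
A.~Nemirovski and D.~Yudin.
\emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{NPP}
M.~Neri, N.~Pischke, and T.~Powell.
An abstract effective convergence theorem for stochastic processes, with applications to stochastic approximation.
arXiv:2504.12922.

\bibitem{Ora20}
F.~Orabona.
Almost sure convergence of SGD on smooth non-convex functions.
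Blog post, parameterfree.com, 2020.

\bibitem{Pau}
E.~Pauwels.
On the nature of Bregman functions.
arXiv:2302.02689.

\bibitem{RS71}
H.~Robbins and D.~Siegmund.
A convergence theorem for non negative almost supermartingales and some applications.
In \emph{Optimizing Methods in Statistics}, pages 233--257. Academic Press, 1971.

\bibitem{Roc70}
R.~T. Rockafellar.
\emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Ros65}
J.~B. Rosen.
Existence and uniqueness of equilibrium points for concave $N$-person games.
\emph{Econometrica} 33(3):520--534, 1965.

\bibitem{Spa97}
J.~C. Spall.
A one-measurement form of simultaneous perturbation stochastic approximation.
\emph{Automatica} 33(1):109--112, 1997.

\bibitem{YZZ23}
Y.-H. Yan, P.~Zhao, and Z.-H. Zhou.
Fast rates in time-varying strongly monotone games.
In \emph{40th International Conference on Machine Learning}, PMLR 202:39138--39164, 2023.

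\bibitem{Zin03}
M.~Zinkevich.
Online convex programming and generalized infinitesimal gradient ascent.
In \emph{20th International Conference on Machine Learning}, 2003.

\end{thebibliography}

\end{document}
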